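\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\Ical}{\mathcal{I}}
\newcommand*{\Ccal}{\mathcal{C}}
\newcommand*{\ceil}[1]{\lceil #1 \rceil}
\newcommand*{\floor}[1]{\lfloor #1 \rfloor}
\newcommand*{\hdh}{\mathtt{HDH}_k}
\newcommand*{\hgap}{\mathtt{HGaP}_k}
\newcommand*{\hlp}{\mathtt{HLP}_k}
\newcommand*{\cut}{\mathtt{cut}}
\newcommand*{\sparsify}{\mathtt{sparsify}}
\newcommand*{\rap}{\texttt{round-and-pack}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\Sum}{sum}
\DeclareMathOperator{\last}{last}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

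\title{A Simple Harmonic Algorithm for Multiple-Choice\\
Packing of $d$-dimensional Cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the $d$-dimensional multiple-choice bin packing problem, which
includes packing cuboids into bins with orthogonal rotations.
Sharma (FSTTCS 2021) showed that it admits an asymptotic approximation ratio of
$T_k^{d-1}(1+\eps)$, where the harmonic constant $T_k$ tends to about $1.691$.
We give a short proof of this theorem.
A linear program chooses the items and the bin configurations together.
We bound its optimum by stretching an optimal packing, and we round it by
merging constraints and moving to a vertex.
The proof needs no guessing, dynamic programming, slicing of items or LP duality.
It also gives a smaller additive term and a better running time.
\end{abstract}

\section{Introduction}

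Loading boxes into as few containers as possible is among the basic problems of
combinatorial optimization. Its standard model is $d$-dimensional geometric bin
packing ($d$BP). The items are $d$-dimensional ($d$D) cuboids with side lengths
in $(0,1]$, and the bins are copies of $[0,1]^d$. Items are placed by
translation and must have disjoint interiors. Throughout, $d \ge 2$.

The problem is NP-hard, and algorithms for it are usually compared on instances
that need many bins. An algorithm has \emph{asymptotic approximation ratio}
(AAR) at most $\alpha$ if it always uses at most $\alpha\opt + o(\opt)$ bins,
where $\opt$ is the least possible number.

Caprara's algorithm $\hdh$~\cite{caprara} has AAR $T_k^{d-1}$, where $k$ is a
parameter and $T_k \to T_\infty \approx 1.691$ as $k \to \infty$.
It needs the orientation of each item to be fixed in advance.
Sharma~\cite{sharma} removed this restriction at the cost of a factor $1+\eps$.
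Our purpose is to give a simpler proof of Sharma's theorem.

\subsection{Prior Work}

Harmonic rounding originates in the online algorithm of Lee and
Lee~\cite{leelee} for 1BP. Offline, 1BP has an asymptotic approximation
scheme~\cite{fl,kk}, whereas 2BP has none unless P${}={}$NP~\cite{bcks}.
Bansal and Khan~\cite{bk} obtained AAR $1.406$ for 2BP, with or without rotations.
For 3BP without rotations, Kar, Khan and Rau~\cite{kkr} lowered Caprara's ratio
to $3T_\infty/2 + \eps \approx 2.54$.
For 3BP with rotations, Miyazawa and Wakabayashi~\cite{mw} obtained $4.89$,
Epstein and van Stee~\cite{es} obtained $4.5$, and Sharma~\cite{sharma} obtained
$T_\infty^2 + \eps \approx 2.860$.

\subsection{Multiple-Choice Packing}

Sharma treats rotations through a more general problem, $d$D
\emph{multiple-choice bin packing} ($d$MCBP). An instance $\Ical$ consists of
$n$ disjoint nonempty sets of items, called \emph{itemsets}, with $N$ items in
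all. One item from each itemset must be selected and packed, and $\opt(\Ical)$
is the least number of bins over all selections. An item that may be rotated
becomes the itemset of its permitted orientations.

Let $k \ge 3$, $\eps \in (0,1)$ and $G := \ceil{(2/\eps+1)^2}$.
The main theorem of~\cite{sharma} says that an algorithm called $\hgap$ packs
$\Ical$ into fewer than
\begin{equation}\label{eq:sharma}
T_k^{d-1}(1+\eps)\opt(\Ical) + G\Bigl(Q + \frac{\eps}{2}\Bigr) + 3 + (Q+3)\frac{\eps}{2}
\end{equation}
bins in time $N^{O(1/\eps^2)}n^{(1/\eps)^{O(1/\eps)}} + O(Nd + nd\log n)$.
Here $Q \le k^{d-1}$ is the number of base types in $\Ical$
(see Section~\ref{sec:harmonic}).

The proof in~\cite{sharma}, which is the only one we know, first shows that a
good \emph{structured} packing of sliced rectangles exists. For this it turns
an optimal dual solution of a configuration LP into a monotone weighting
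function. The algorithm then enumerates the shelf layouts of structured
packings, tests each by dynamic programming, and undoes the slicing in three
repacking stages.

\subsection{Our Contributions}

In Section~\ref{sec:hlp} we give an algorithm $\hlp$ that uses fewer than
\begin{equation}\label{eq:ours}
T_k^{d-1}(1+\eps)\opt(\Ical) + G + Q + 2 + \eps
\end{equation}
bins and runs in time $N^{O(1/\eps)} + O(Nd + nd\log n)$.
Since $GQ + 1 \ge G + Q$, the bound \eqref{eq:ours} is smaller than
\eqref{eq:sharma} for every instance. The argument has three steps.
\begin{enumerate}
\item Stretch the bases of the bins in an optimal packing. The vertical lines
through the result \emph{are} a solution to our LP (Theorem~\ref{thm:struct}).
This replaces the structured packings and the dual argument.
\item The LP compares two monotone functions of the height, so $G$ comparisons
are nearly as good as all of them. A vertex of the smaller LP makes almost every
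choice integrally (Theorem~\ref{thm:sparsify}). This replaces the enumeration
and the dynamic program.
\item Put the chosen items on shelves, and match the shelves to the slots
bought by the LP (Theorem~\ref{thm:rap}). No item is ever sliced, so nothing
has to be repacked.
\end{enumerate}
The only result we use without proof is that linear programs can be solved
(Fact~\ref{fact:lp}).

The individual tools have precedents. The shelves of Section~\ref{sec:hdh} are
Caprara's, in the form isolated by Sharma. From Sharma we also take the view of
an item as a width and a height, and the rounding of widths to multiples of $1/n$.
That packings survive stretching is due to Fekete and Schepers~\cite{fs}, and
superadditive functions are a standard tool in that area~\cite{cav}.
Reading a fractional 1D packing off parallel lines is known as the bar
relaxation~\cite{bkrs}. Jansen and van Stee~\cite{js} let an LP choose
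orientations in 2D strip packing. Step~2 is a form of linear grouping~\cite{fl}
applied to a fractional solution, as in the fractional grouping of~\cite{fks},
followed by the usual count of the nonzero entries of a vertex~\cite{kk,lst}.
Adding the small shelves last also follows~\cite{fl}.
Our contribution is to combine these tools into a direct proof.

\section{Preliminaries}

We write $\ell_j(i)$ for the $j$th side length of item $i$, and call
$h(i) := \ell_d(i)$ its \emph{height}. The projection of $i$ onto the first
$d-1$ dimensions is its \emph{base}. For a function $g$ on items,
$g(X) := \sum_{i \in X} g(i)$. The last item of a sequence $X$ is $\last(X)$,
and the sum of the entries of a vector $y$ is $\Sum(y)$.
We assume $n \ge 2$. As in~\cite{sharma}, an arithmetic operation on item
lengths takes unit time.

\begin{fact}[see \cite{schrijver}]\label{fact:lp}
Consider a rational linear program with nonnegative variables, $q$ further
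constraints and a finite optimum. In time polynomial in its encoding length,
one can find an optimal vertex. Such a vertex has at most $q$ nonzero entries.
\end{fact}

\section{Ingredients from the \texorpdfstring{$\hdh$}{HDH} Algorithm}
\label{sec:hdh}

\subsection{The Harmonic Function}
\label{sec:harmonic}

Fix an integer $k \ge 3$. A length $z \in (0,1]$ has \emph{type} $q < k$ if
$\frac{1}{q+1} < z \le \frac{1}{q}$, and type $k$ if $z \le \frac{1}{k}$. Let
\[
f_k(z) := \begin{cases}
1/q & \text{if $z$ has type $q < k$,}\\
kz/(k-2) & \text{if $z$ has type $k$.}
\end{cases}
\]
Note that $0 < f_k(z) \le \min(1, 3z)$. For $z \in [0,1]$, define
\[
\varphi(z) := \sup\Bigl\{\, \sum_{j=1}^{m} f_k(z_j) \;:\;
m \ge 0,\ z_1, \ldots, z_m > 0,\ \sum_{j=1}^{m} z_j \le z \Bigr\},
\qquad T_k := \varphi(1).
\]
Thus $T_k$ is the constant of~\cite{sharma}, the least one for which $f_k/T_k$
is a weighting function. Appending $\ell$ to the list $z_1, \ldots, z_m$ shows that
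\begin{equation}\label{eq:phi}
\varphi(z) + f_k(\ell) \le \varphi(z')
\qquad\text{whenever } z + \ell \le z' \le 1.
\end{equation}

\begin{definition}
The \emph{base type} of an item $i$ is the list of the types of
$\ell_1(i), \ldots, \ell_{d-1}(i)$. Its \emph{width} is
$w(i) := \prod_{j=1}^{d-1} f_k(\ell_j(i))$, and its \emph{area} is
$a(i) := w(i)h(i)$. Both lie in $(0,1]$.
\end{definition}

\subsection{The \texorpdfstring{$\cut$}{cut} Subroutine}

Let $X$ be a sequence of items with positive weights $g$. The subroutine
$\cut(X,g)$ scans $X$ and divides it into consecutive \emph{blocks}, closing a
block as soon as its weight reaches $1$. Every block but the last has weight at
least $1$, and every block $B$ satisfies $g(B - \last(B)) < 1$.

\begin{lemma}\label{lem:cut}
Let $X$ be sorted by non-increasing $\ell_j$. Let $B_1, \ldots, B_p$ be the
blocks of $\cut(X,g)$, and let $\tau_b := \max_{i \in B_b} \ell_j(i)$.
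Then, for every $t > 0$,
\[
|\{b \ge 2 : \tau_b \ge t\}| \le g(\{i \in X : \ell_j(i) \ge t\}),
\qquad\text{and}\qquad
\sum_{b=2}^{p} \tau_b \le \sum_{i \in X} g(i)\ell_j(i).
\]
\end{lemma}
\begin{proof}
If $b \ge 2$ and $\tau_b \ge t$, then $B_{b-1}$ has weight at least $1$ and all
its items have $\ell_j \ge t$. This gives the first inequality.
Integrating it over $t > 0$ gives the second.
\end{proof}

\begin{lemma}[Caprara]\label{lem:unit}
Let $B$ be a sequence of items of one base type with $w(B - \last(B)) < 1$.
Then the bases of these items can be packed into $[0,1]^{d-1}$,
in time $O(d|B|\log(2|B|))$.
\end{lemma}

Appendix~\ref{sec:unit} contains a short proof. The lemma says that $B$ fits
into a \emph{shelf}, that is, a cuboid with base $[0,1]^{d-1}$, of height
$\max_{i \in B} h(i)$. Shelves can be stacked in one bin whenever their heights
sum to at most $1$.

\section{Simple Algorithm for \texorpdfstring{$d$}{d}MCBP
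(\texorpdfstring{$\hlp$}{HLP})}
\label{sec:hlp}

Algorithm~\ref{algo:hlp}, \emph{Harmonic LP-and-Pack}, solves a linear program,
makes the solution sparse, and converts it into a packing.
We first define the program and bound its optimum, and then describe the two
subroutines.

\begin{algorithm}[ht]
\caption{$\hlp(\Ical,\eps)$: selects and packs one item from each itemset,
for $\eps \in (0,1)$.}
\label{algo:hlp}
\begin{algorithmic}[1]
\State $\delta := \eps/(2+\eps)$.
\State Find an optimal solution $(x^*,y^*)$ to $\LP(\Ical)$.
\State $(x,y) := \sparsify(x^*,y^*)$.
\State \Return $\rap(x,y)$.
\end{algorithmic}
\end{algorithm}

Note that $(1+\delta)/(1-\delta) = 1+\eps$ and $\ceil{1/\delta^2} = G$.

\subsection{The Linear Program}

Call an item or a shelf \emph{large} if its height exceeds $\delta$, and
\emph{small} otherwise. Let $H$ consist of the number $1$ and the heights of
all large items. A \emph{configuration} is a multiset of elements of $H$,
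possibly empty, with sum at most $1$. We regard its elements as \emph{slots}
for shelves in a bin. A configuration has fewer than $1/\delta$ slots, so the
set $\Ccal$ of configurations has size at most $(N+2)^{1/\delta}$.

Let $\bar w(i)$ and $\bar a(i)$ be $w(i)$ and $a(i)$ rounded up to multiples of
$1/n$. This rounding serves only to keep the coefficients short.
The variable $x_i$ indicates whether item $i$ is selected, and $y_C$ counts the
bins with configuration $C$. The \emph{demand} and the \emph{supply} at height
$t \in H$ are
\[
D(x,t) := \sum_{i:\, h(i) \ge t} \bar w(i)\, x_i,
\qquad
S(y,t) := \sum_{C \in \Ccal} |\{c \in C : c \ge t\}|\; y_C,
\]
where slots are counted with multiplicity. For $x, y \ge 0$, both are
non-increasing in $t$. The program $\LP(\Ical)$ minimizes $\Sum(y)$ over
$x, y \ge 0$ subject to
\begin{align}
& \textstyle\sum_{i \in I} x_i = 1 && \text{for every itemset } I \in \Ical, \label{eq:choice}\\
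& \textstyle\sum_{i} \bar a(i)\, x_i \le \Sum(y), \label{eq:area}\\
& D(x,t) \le S(y,t) && \text{for every } t \in H. \label{eq:dom}
\end{align}
By \eqref{eq:choice} and \eqref{eq:area}, every feasible solution has $\Sum(y) > 0$.

\begin{observation}\label{obs:add}
Adding $\lambda$ to $y_{\{1\}}$, the variable of the configuration with one
slot of height $1$, adds $\lambda$ to $\Sum(y)$ and to every $S(y,t)$.
\end{observation}

\begin{theorem}[Structural theorem]\label{thm:struct}
$\opt(\LP(\Ical)) \le T_k^{d-1}\opt(\Ical) + 1$.
\end{theorem}
\begin{proof}
Fix an optimal packing. Let $K$ be its set of $n$ items, and let $x$ be the
indicator vector of $K$. Suppose that $i \in K$ occupies
$\prod_{j=1}^d [p_j(i),\, p_j(i) + \ell_j(i)]$ in its bin.
Let $\Omega$ be a disjoint union of copies of $[0,T_k)^{d-1}$, one for each bin,
so that $\Omega$ has measure $T_k^{d-1}\opt(\Ical)$.
In the copy belonging to the bin of $i$, define the \emph{footprint}
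\[
F_i := \prod_{j=1}^{d-1}
\bigl[\varphi(p_j(i)),\ \varphi(p_j(i)) + f_k(\ell_j(i))\bigr).
\]
It lies inside that copy by \eqref{eq:phi}, and it has measure $w(i)$.

Two items $i, i'$ in the same bin are separated in some dimension $j$, say
$p_j(i) + \ell_j(i) \le p_j(i')$. If $j < d$, then $F_i$ and $F_{i'}$ are
disjoint by \eqref{eq:phi}. So for each $\omega \in \Omega$, the items of
$K_\omega := \{i \in K : \omega \in F_i\}$ share a bin and are pairwise
separated in dimension $d$. Hence $h(K_\omega) \le 1$, and the heights of the
large items in $K_\omega$ form a configuration.

Let $y_C$ be the measure of the set of points $\omega$ whose configuration is $C$.
Then
\begin{align*}
\Sum(y) &= T_k^{d-1}\opt(\Ical) \ge \int_\Omega h(K_\omega)\, d\omega = a(K),\\
S(y,t) &= \int_\Omega |\{i \in K_\omega : h(i) \ge t\}|\, d\omega
= w(\{i \in K : h(i) \ge t\}) \qquad (t \in H).
\end{align*}
These are \eqref{eq:area} and \eqref{eq:dom} with $a, w$ in place of
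$\bar a, \bar w$. As $|K| = n$, rounding raises the left side of each of these
constraints by less than $1$. Adding $1$ to $y_{\{1\}}$ therefore gives a
feasible solution, by Observation~\ref{obs:add}.
\end{proof}

\subsection{Subroutines}

\subsubsection{\texorpdfstring{$\sparsify$}{sparsify}}

Let $(x^*,y^*)$ be optimal for $\LP(\Ical)$, and let $\mu := \Sum(y^*) > 0$.
Partition $H$ into \emph{classes} according to the value of
$\floor{D(x^*,t)/(\delta\mu)}$. Obtain the program $\LP'$ from $\LP(\Ical)$ by
replacing \eqref{eq:dom} with
\begin{equation}\label{eq:class}
D(x, \min E) \le S(y, \max E) \qquad \text{for every class } E.
\end{equation}
The subroutine $\sparsify$ returns an optimal vertex of $\LP'$.

\begin{theorem}\label{thm:sparsify}
The output $(x,y)$ of $\sparsify$ is feasible for $\LP(\Ical)$, satisfies
$\Sum(y) \le (1+\delta)\mu$, and has at most $n + G + 1$ nonzero entries.
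\end{theorem}
\begin{proof}
The constraints \eqref{eq:class} imply \eqref{eq:dom}, since for $t \in E$,
\[
D(x,t) \le D(x,\min E) \le S(y,\max E) \le S(y,t).
\]
Next, the definition of the classes gives
\[
D(x^*,\min E) < D(x^*,\max E) + \delta\mu \le S(y^*,\max E) + \delta\mu.
\]
So adding $\delta\mu$ to $y^*_{\{1\}}$ makes $(x^*,y^*)$ feasible for $\LP'$,
with value $(1+\delta)\mu$.
Finally, each configuration has fewer than $1/\delta$ slots, so
$0 \le D(x^*,t) \le S(y^*,t) < \mu/\delta$.
There are thus at most $\ceil{1/\delta^2} = G$ classes, and $\LP'$ has at most
$n + 1 + G$ constraints besides nonnegativity. Apply Fact~\ref{fact:lp}.
\end{proof}

\subsubsection{\texorpdfstring{$\rap$}{round-and-pack}}

Given a feasible solution $(x,y)$ to $\LP(\Ical)$, call an itemset \emph{split}
if $x$ is positive on at least two of its items. Every other itemset has an
item with $x_i = 1$. Let $K$ be the set of these items.
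The subroutine proceeds as follows.
\begin{enumerate}
\item From each split itemset, take any item and give it a bin of its own.
\item For each base type, sort the items of $K$ of that type by non-increasing
height and apply $\cut$ with weights $w$. Turn each block into a shelf by
Lemma~\ref{lem:unit}. Give the first shelf of each base type a bin of its own.
Let $J$ be the set of all remaining shelves.
\item Open $\ceil{y_C}$ bins with configuration $C$, for each $C \in \Ccal$.
For $r = 1, 2, \ldots$, put the $r$th tallest large shelf of $J$ into the bin
that holds the $r$th tallest slot.
\item Disregarding the slots, add the small shelves of $J$ to the bins of step~3
by First-Fit. A further bin is opened only when a shelf fits in none of the bins
of steps 3 and~4.
\end{enumerate}

\begin{theorem}\label{thm:rap}
If $(x,y)$ has at most $n + s$ nonzero entries, then $\rap(x,y)$ packs one item
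from each itemset into fewer than $\Sum(y)/(1-\delta) + s + Q$ bins.
\end{theorem}
\begin{proof}
Let $u$ be the number of split itemsets, and let $v \ge 1$ be the number of
nonzero entries of $y$. Since $x$ has at least $n + u$ nonzero entries,
$u + v \le s$. Steps 1 and 2 use at most $u + Q$ bins.

Apply Lemma~\ref{lem:cut} with $j = d$ and $g = w$, and sum over the base types.
For $t \in H$, the number of shelves in $J$ of height at least $t$ is at most
\[
w(\{i \in K : h(i) \ge t\}) \le D(x,t) \le S(y,t),
\]
and step~3 provides at least $S(y,t)$ slots of height at least $t$.
So if the $r$th tallest large shelf has height $t$, then the $r$th tallest slot
exists and has height at least $t$. Hence step~3 is valid.
It opens fewer than $\Sum(y) + v$ bins.

Lemma~\ref{lem:cut} also shows that the total height of $J$ is at most $a(K)$,
which is at most $\Sum(y)$ by \eqref{eq:area}.
If step~4 opens a bin, then all bins of steps 3 and 4 except the last are
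filled to a height above $1-\delta$. Their number is then less than
$\Sum(y)/(1-\delta) + 1$.
In either case, steps 3 and 4 together use fewer than $\Sum(y)/(1-\delta) + v$ bins.
\end{proof}

\subsection{Correctness and Running Time of \texorpdfstring{$\hlp$}{HLP}}

\begin{theorem}\label{thm:main}
Let $Q \le k^{d-1}$ be the number of base types in $\Ical$.
Then $\hlp(\Ical,\eps)$ returns a packing of $\Ical$ into fewer than
\[
T_k^{d-1}(1+\eps)\opt(\Ical)
+ \left\lceil \Bigl(\frac{2}{\eps}+1\Bigr)^2 \right\rceil + Q + 2 + \eps
\]
bins.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sparsify} and Theorem~\ref{thm:rap} with $s = G+1$,
the number of bins is less than
\[
\frac{1+\delta}{1-\delta}\opt(\LP(\Ical)) + G + 1 + Q
= (1+\eps)\opt(\LP(\Ical)) + G + Q + 1.
\]
Now substitute the bound of Theorem~\ref{thm:struct}.
\end{proof}

\begin{theorem}\label{thm:time}
$\hlp(\Ical,\eps)$ runs in time $N^{O(1/\eps)} + O(Nd + nd\log n)$.
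\end{theorem}
\begin{proof}
Computing the types, widths and areas takes $O(Nd)$ time.
Both linear programs have $N + |\Ccal| = N^{O(1/\eps)}$ variables and $O(N)$
constraints besides nonnegativity. Their coefficients are multiples of $1/n$ of
absolute value at most $1/\delta$. By Fact~\ref{fact:lp}, both are solved in
time $N^{O(1/\eps)}$. Sorting $K$ by base type and height and building the
shelves takes $O(nd\log n)$ time, by Lemma~\ref{lem:unit}.
Any selection of items together with $y_{\{1\}} = n$ is feasible for
$\LP(\Ical)$, so $\Sum(y) \le (1+\delta)n$. Steps 3 and 4 of $\rap$ thus involve
$O(n + G)$ bins and at most $n$ shelves, and take time $N^{O(1/\eps)}$.
\end{proof}

\subsection{\texorpdfstring{$d$}{d}BP with Rotations}

Suppose that each item comes with a set of permitted orientations and that the
bins are identical cuboids. Form one itemset per item from its permitted
orientations that fit in a bin, and scale each axis so that the bin becomes a
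unit cube. Theorem~\ref{thm:main} then gives AAR $T_k^{d-1}(1+\eps)$.
For $d = 3$ and large $k$, this is Sharma's ratio of roughly $2.860 + \eps$.

As in~\cite{sharma}, at most $d$ orientations per item need to be kept.
Among the orientations of equal height, keep one of least width.
This does not increase $\opt(\LP(\Ical))$, because the $x$-value of a discarded
orientation can be moved to the one that is kept. The proof of
Theorem~\ref{thm:main} bounds the number of bins in terms of
$\opt(\LP(\Ical))$, so the guarantee still holds.

\appendix
\section{Packing a Block into a Shelf}
\label{sec:unit}

We prove Lemma~\ref{lem:unit}. The construction is that of
\cite[Lemma~4.1]{caprara}, as adapted in~\cite{sharma}.

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
Let $w_r(i) := \prod_{j=1}^{r} f_k(\ell_j(i))$, so that $w_0 = 1$ and
$w_{d-1} = w$. We show the following by induction on $r \le d-1$.
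If $X$ is a sequence of items of one base type, $e := \last(X)$ and
$w_r(X - e) < 1$, then the projections of these items onto the first $r$
dimensions can be packed into $[0,1]^r$.

For $r = 0$, the hypothesis says that $X$ has a single item, and the claim is trivial.

Let $r \ge 1$, and let $q$ be the common type of the lengths $\ell_r(i)$.
If $q = k$, sort $X$ by non-increasing $\ell_r$; the name $e$ still refers to
the same item. If $q < k$, keep the given order.
Let $B_1, \ldots, B_p$ be the blocks of $\cut(X, w_{r-1})$.
By induction, each $B_b$ fits into $[0,1]^{r-1} \times [0,\tau_b]$, where
$\tau_b := \max_{i \in B_b} \ell_r(i)$.
We stack these layers along dimension $r$, so it remains to check that
$\sum_b \tau_b \le 1$.

\emph{Case $q < k$.} The first $p-1$ blocks lie in $X - e$, so
\[
p - 1 \le w_{r-1}(X - e) = q\, w_r(X - e) < q.
\]
Hence $p \le q$, and every $\tau_b$ is at most $1/q$.

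\emph{Case $q = k$.} Here $\tau_1 \le 1/k$ and $w_{r-1}(e)\ell_r(e) \le 1/k$.
By Lemma~\ref{lem:cut},
\[
\sum_{b=1}^{p} \tau_b
\le \frac{1}{k} + \sum_{i \in X} w_{r-1}(i)\ell_r(i)
\le \frac{2}{k} + \frac{k-2}{k}\, w_r(X - e) < 1.
\]

This completes the induction. All the values $w_r(i)$ can be computed in
$O(d|B|)$ time. Each of the $d-1$ levels of the recursion sorts and scans
disjoint parts of $B$, which gives the stated running time.
\end{proof}

\end{document}
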